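\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial\Omega}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Besov traces and extensions by averaging]{Besov traces and extensions in
doubling metric measure spaces by averaging over balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E36; Secondary 46E35, 30L15}
\keywords{Besov space, trace, extension, doubling measure}

\begin{abstract}
Let $\Omega$ be a non-complete doubling metric measure space whose boundary
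carries a measure of codimension $\theta$. Caama\~no and Kline showed that the
trace space of $B^\alpha_{p,q}(\Omega)$ is $B^{\alpha-\theta/p}_{p,q}(\bd)$ when
$\Omega$ is bounded, and proved the homogeneous analog for uniform domains. We
give a short, self-contained proof of these results which needs neither
boundedness nor uniformity. The trace is a limit of averages over concentric
balls, the extension is a single weighted average, and both are estimated by
Tonelli's theorem and a geometric series. No chains of balls, hyperbolic
fillings, covering lemmas, partitions of unity or maximal functions are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary values of Besov functions on a doubling metric
measure space $(Y,d,m)$. For $1\le p<\infty$, $1\le q\le\infty$ and $0<s<1$, the
Besov energy of a function $h$ on $Y$ is
\[
\|h\|_{HB^s_{p,q}(Y,m)}:=\left(\int_0^\infty\left(\int_Y\fint_{B(x,t)}
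|h(y)-h(x)|^p\,dm(y)\,dm(x)\right)^{q/p}\frac{dt}{t^{sq+1}}\right)^{1/q},
\]
with a supremum over $t$ when $q=\infty$. The homogeneous space $HB^s_{p,q}$
consists of the locally integrable functions of finite energy, and
$B^s_{p,q}:=HB^s_{p,q}\cap L^p$ is normed by the sum of the energy and the
$L^p$-norm.

Jonsson and Wallin \cite{JW} showed that restricting a Besov function on $\R^n$
to an Ahlfors regular set of codimension $\theta$ costs exactly $\theta/p$
derivatives. Versions for Ahlfors regular metric spaces are due to Marcos
\cite{Marcos}, who used interpolation, and to Saksman and Soto \cite{SS}, who
used a description of Besov spaces by hyperbolic fillings. Saksman and Soto also
allow $p,q<1$, and they explain how their estimates adapt to doubling measures.

Caama\~no and Kline \cite{CK} then obtained, for doubling measures, traces which
are attained at almost every boundary point. Their proof has three stages. They
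first treat uniform domains, using chains of balls. Next they build a Whitney
extension operator. Finally, they handle an arbitrary bounded space by extending
functions to its uniformized hyperbolic filling \cite{BBS}, which is uniform, and
taking traces from there. They leave open the case of an unbounded space which is
not uniform. Our aim is to give a direct proof, which covers that case as well.

We work throughout in the setting of \cite{CK}. The space $(\Omega,d,\mu)$ is
locally compact and non-complete, and $\mu$ is doubling with constant $C_\mu$. We
write $\overline\Omega$ for the completion and
$\bd:=\overline\Omega\setminus\Omega$. On $\bd$ we are given a Borel measure
$\nu$ such that, for some $\theta>0$ and $C_\theta\ge1$,
\begin{equation}\label{eq:codim}
\frac1{C_\theta}\frac{\mu(B(z,r))}{r^\theta}\le\nu(B(z,r))\le
C_\theta\frac{\mu(B(z,r))}{r^\theta}
\qquad\text{for } z\in\bd,\ 0<r\le R.
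\end{equation}
Here $R\in(0,\infty]$ is fixed with $R\ge2\diam(\bd)$, and radii are always
finite. The definition in \cite{CK} is the case $R=2\diam(\bd)$. We also fix
\[
1\le p<\infty,\qquad 1\le q\le\infty,\qquad \theta/p<\alpha<1,\qquad
\sigma:=\alpha-\theta/p.
\]
The letter $C$ denotes constants depending only on $\alpha$, $p$, $q$, $\theta$,
$C_\mu$ and $C_\theta$.

\begin{thm}\label{thm:trace}
For every $u\in HB^\alpha_{p,q}(\Omega,\mu)$, the limit
$Tu(z):=\lim_{r\to0^+}\fint_{B(z,r)}u\,d\mu$ exists and satisfies
\begin{equation}\label{eq:lebesgue}
\lim_{r\to0^+}\fint_{B(z,r)}|u-Tu(z)|^p\,d\mu=0
\end{equation}
for $\nu$-a.e.\ $z\in\bd$. The linear operator $T$ obeys
\begin{align}
\|Tu\|_{HB^\sigma_{p,q}(\bd,\nu)}&\le C\|u\|_{HB^\alpha_{p,q}(\Omega,\mu)},
\label{eq:Tenergy}\\
\|Tu\|_{L^p(\bd,\nu)}&\le C\Big(t^{-\theta/p}\|u\|_{L^p(\Omega,\mu)}
+t^\sigma\|u\|_{HB^\alpha_{p,q}(\Omega,\mu)}\Big),\qquad 0<t\le R.
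\label{eq:TLp}
\end{align}
In particular, $T$ is also bounded from $B^\alpha_{p,q}(\Omega,\mu)$ to
$B^\sigma_{p,q}(\bd,\nu)$.
\end{thm}

\begin{thm}\label{thm:ext}
There is a linear operator
$\wE:HB^\sigma_{p,q}(\bd,\nu)\to HB^\alpha_{p,q}(\Omega,\mu)$ with
\begin{equation}\label{eq:Eenergy}
\|\wE f\|_{HB^\alpha_{p,q}(\Omega,\mu)}\le C\|f\|_{HB^\sigma_{p,q}(\bd,\nu)}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $\Omega$ is bounded, then
$\|\wE f\|_{L^p(\Omega,\mu)}\le C_1\|f\|_{L^p(\bd,\nu)}$, where $C_1$ depends
only on $p$, $\theta$, $C_\mu$, $C_\theta$, $\diam(\Omega)$ and
$\min\{R,\diam(\Omega)\}$.
\item[(b)] In general, the operator
$Ef:=\min\{1,(2-\dist(\cdot,\bd))_+\}\,\wE f$ satisfies
\[
\|Ef\|_{L^p(\Omega,\mu)}\le C_2\|f\|_{L^p(\bd,\nu)},\qquad
\|Ef\|_{HB^\alpha_{p,q}(\Omega,\mu)}\le C_2\|f\|_{B^\sigma_{p,q}(\bd,\nu)},
\]
where $C_2$ depends only on the same parameters as $C$ and on $\min\{R,1\}$.
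\end{enumerate}
\end{thm}

\begin{thm}\label{thm:inverse}
For every $f\in HB^\sigma_{p,q}(\bd,\nu)$ we have $T\wE f=TEf=f$ $\nu$-a.e. Thus
both
\[
T:HB^\alpha_{p,q}(\Omega,\mu)\to HB^\sigma_{p,q}(\bd,\nu)\quad\text{and}\quad
T:B^\alpha_{p,q}(\Omega,\mu)\to B^\sigma_{p,q}(\bd,\nu)
\]
have bounded linear right inverses. When $\Omega$ is bounded, $\wE$ serves for
both.
\end{thm}

Theorem~\ref{thm:trace} contains \cite[Theorems 1.1 and 1.4]{CK}, without the
hypotheses that $\Omega$ is uniform and $\bd$ is bounded. Theorem~\ref{thm:ext}
corresponds to \cite[Theorem 1.6, Corollary 1.8 and Theorem 1.10]{CK}. For
bounded $\Omega$, the three theorems together give \cite[Theorem 1.11]{CK}.

One point about constants needs care. The inhomogeneous bounds in the last three
of the cited results are stated with constants independent of $\diam(\bd)$. We
obtain exactly those bounds when \eqref{eq:codim} holds up to the scale
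$\diam(\Omega)$, or up to the scale $1$ in the case of $E$. If it holds only up to
$2\diam(\bd)$, then our constants also depend on $\diam(\bd)$, and
Remark~\ref{rem:constants} shows that they must.

Two observations shorten the proof. First, the Besov energy is nonlocal, so it
controls the oscillation of $u$ on balls centered on the boundary just as well as
on balls deep inside $\Omega$. We can therefore compare $Tu(z)$ with $Tu(w)$
through balls centered at $z$ and at $w$, and the geometry of $\Omega$ plays no
role. Second, it suffices to bound a difference at scale $t$ by $V(x)+V(y)$ for a
function $V$ of one variable. For the extension, this replaces the sums over pairs
of Whitney balls in \cite{CK} with one pointwise inequality.

The ingredients have a history. Telescoping ball averages is a standard way to
find Lebesgue points; see \cite[Lemma 3.1]{SS}. The existence of traces is already
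proved without uniformity in \cite[Section 3.1]{CK}. Chikalov
\cite[Theorem 1.2]{Ch} has since obtained \eqref{eq:lebesgue} and an $L^p$ bound
for the larger inhomogeneous space $B^{\theta/p}_{p,1}$, in his study of the
limiting case where the trace space is $L^p$. Bounds of the form $V(x)+V(y)$ at
each scale are the fractional Haj\l asz gradients of Koskela, Yang and Zhou
\cite{KYZ}; see also \cite{GKZ}. Our formula for $\wE$ is essentially the one with
which Bru\`e, Di Marino and Stra \cite[Section 4.1]{BDS} extend Lipschitz
functions. Earlier, Gudayol \cite{Gud} used integral operators to extend Besov
functions from compact subsets of $\R^n$. The cutoff which turns $\wE$ into $E$ is
taken from \cite{JW,CK}. No result from these papers is assumed below.

Section~\ref{sec:prelim} contains two elementary lemmas.
Theorems~\ref{thm:trace}, \ref{thm:ext} and \ref{thm:inverse} are proved in
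Sections~\ref{sec:trace}, \ref{sec:ext} and \ref{sec:inverse}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.
Where a parameter $\lambda\ge1$ appears, the constant may also depend on
$\lambda$. Balls are open balls in $\overline\Omega$, and $\mu$ and $\nu$ are
extended to $\overline\Omega$ by zero. Functions are taken to be Borel. The pair
$(Y,m)$ stands for either $(\Omega,\mu)$ or $(\bd,\nu)$, and $h_B$ is the average
of $h$ over $B$ with respect to the measure on the domain of $h$.

\subsection{Doubling measures and averages}

Put $\delta(x):=\dist(x,\bd)$. By local compactness, $\Omega$ is open in
$\overline\Omega$, so $\delta>0$ on $\Omega$. Since $\Omega$ is dense, $\mu$ is
doubling on $\overline\Omega$.

If $r\ge R$, then every ball $B(z,r)$ with $z\in\bd$ contains $\bd$. Together with
the doubling of $\mu$, this shows that \eqref{eq:codim} persists for
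$r\le\lambda R$, with a constant depending on $\lambda$, and that $\nu$ is doubling
on $\bd$ at all scales. More generally,
\begin{equation}\label{eq:doubling}
0<\nu(B(x,\lambda r))\lesssim\nu(B(x,r))\qquad
\text{if } x\in\overline\Omega,\ r>0\text{ and } r\ge2\delta(x).
\end{equation}
Indeed, choose $\xi\in\bd$ with $d(x,\xi)<3r/4$. Then $B(\xi,r/4)\subset B(x,r)$
and $B(x,\lambda r)\subset B(\xi,(\lambda+1)r)$.

For $x\in\Omega$ and $g\ge0$ on $\bd$, let
\[
B_x:=B(x,3\delta(x)),\qquad Mg(x):=\fint_{B_x}g\,d\nu.
\]

\begin{lem}\label{lem:avg}
Let $g\ge0$, $t>0$ and $0<r\le\lambda R$. Then
\begin{align}
\int_Y\fint_{B(x,t)}g\,dm\,dm(x)&\lesssim\int_Yg\,dm,\label{eq:same}\\
\int_{\bd}\fint_{B(z,r)}g\,d\mu\,d\nu(z)&\lesssim r^{-\theta}\int_\Omega g\,d\mu,
\label{eq:down}\\
\|Mg\|_{L^p(\{\delta<r\},\mu)}&\lesssim r^{\theta/p}\|g\|_{L^p(\nu)}.
\label{eq:up}
\end{align}
\end{lem}

\begin{proof}
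Let $m_1,m_2\in\{\mu,\nu\}$, and suppose that
$m_1(B(x,2\rho))\le Km_2(B(x,\rho))$ for all $x$ in a Borel set $A$. Since
$B(y,\rho)\subset B(x,2\rho)$ whenever $x\in B(y,\rho)$, Tonelli's theorem gives
\[
\int_A\fint_{B(x,\rho)}g\,dm_2\,dm_1(x)
=\int g(y)\int_{A\cap B(y,\rho)}\frac{dm_1(x)}{m_2(B(x,\rho))}\,dm_2(y)
\le K\int g\,dm_2.
\]
By doubling and \eqref{eq:codim}, this proves \eqref{eq:same} and
\eqref{eq:down}.

Now let $A=\{r/2\le\delta<r\}$. For $x\in A$, choose $\xi\in\bd$ with
$d(x,\xi)<r$. Then
\[
\mu(B(x,6r))\le\mu(B(\xi,7r))\lesssim r^\theta\nu(B(\xi,r))
\le r^\theta\nu(B(x,3r)).
\]
Also $(Mg(x))^p\lesssim\fint_{B(x,3r)}g^p\,d\nu$, by Jensen's inequality and
\eqref{eq:doubling}. Taking $\rho=3r$ above, we get
$\int_A(Mg)^p\,d\mu\lesssim r^\theta\int g^p\,d\nu$. To obtain \eqref{eq:up},
replace $r$ by $2^{-j}r$ and sum over $j\ge0$.
\end{proof}

\subsection{Besov spaces}

For a real-valued function $h$ on $Y$, set
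\[
\Delta_th(x):=\left(\fint_{B(x,t)}|h-h(x)|^p\,dm\right)^{1/p},\qquad
\omega_m(h,t):=\|\Delta_th\|_{L^p(m)}.
\]
Thus $\|h\|_{HB^s_{p,q}}$ is the norm of $t^{-s}\omega_m(h,t)$ in
$L^q((0,\infty),dt/t)$, read as a supremum when $q=\infty$. By a change of
variables,
\begin{equation}\label{eq:scale}
\|t^{-s}\omega_m(h,at)\|_{L^q(dt/t)}=a^s\|h\|_{HB^s_{p,q}}\qquad\text{for } a>0.
\end{equation}

\begin{lem}\label{lem:besov}
Let $s\in\{\alpha,\sigma\}$ and $t>0$.
\begin{enumerate}
\item[(i)] If $|h(x)-h(y)|\le V(x)+V(y)$ for all $x,y$ outside a null set with
$d(x,y)<t$, then $\omega_m(h,t)\lesssim\|V\|_{L^p(m)}$.
\item[(ii)] We have $\omega_m(h,t)\lesssim t^s\|h\|_{HB^s_{p,q}}$.
\item[(iii)] If $h$ has finite energy, then $|h|^p$ is integrable on every ball.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:same} with $g=V^p$. By doubling,
$\Delta_th\lesssim\Delta_\tau h$ for $t\le\tau\le2t$, and taking the
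$L^q(d\tau/\tau)$-norm over this interval gives (ii). For (iii), let $B$ be a ball
centered in $Y$ and let $t>\diam(B)$. By (ii), $\Delta_th(x)<\infty$ for some
$x\in B\cap Y$, and $B\subset B(x,t)$.
\end{proof}

\section{Proof of Trace Theorem~\ref{thm:trace}}\label{sec:trace}

Fix $u\in HB^\alpha_{p,q}(\Omega,\mu)$. For $z\in\bd$ and $r,t>0$, define
\[
u_r(z):=u_{B(z,r)},\qquad
o_r(z):=\left(\fint_{B(z,r)}|u-u_r(z)|^p\,d\mu\right)^{1/p},\qquad
G_t(z):=\sum_{j\ge0}o_{2^{-j}t}(z).
\]
All the assertions of the theorem will follow from a bound for $G_t$.

\subsection{Existence of the trace and its $L^p$-norm}

If $x\in B(z,r)\cap\Omega$, then $B(z,r)\subset B(x,2r)\subset B(z,3r)$, so
$|u(x)-u_r(z)|\lesssim\Delta_{2r}u(x)$. Hence
\begin{equation}\label{eq:osc}
o_r(z)^p\lesssim\fint_{B(z,r)}(\Delta_{2r}u)^p\,d\mu.
\end{equation}
By \eqref{eq:down}, Minkowski's inequality and Lemma~\ref{lem:besov}(ii), we have
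for $0<t\le2R$ that
\begin{equation}\label{eq:G}
\|G_t\|_{L^p(\nu)}\lesssim\sum_{j\ge0}(2^{-j}t)^{-\theta/p}\,
\omega_\mu(u,2^{1-j}t)\lesssim t^\sigma\|u\|_{HB^\alpha_{p,q}}.
\end{equation}

By doubling, $|u_\rho(z)-u_r(z)|\lesssim o_r(z)$ when $r/2\le\rho\le r$.
Telescoping gives
\[
|u_\rho(z)-u_t(z)|\lesssim G_t(z)\qquad\text{for } 0<\rho\le t.
\]
Let $t_k:=2^{-k}\min\{R,1\}$. By \eqref{eq:G}, the series $G_{t_0}(z)$ converges
for $\nu$-a.e.\ $z$. At such a point its tails $G_{t_k}(z)$ tend to zero. Therefore
$Tu(z)=\lim_{\rho\to0^+}u_\rho(z)$ exists, and for every $t>0$,
\begin{equation}\label{eq:key}
\left(\fint_{B(z,t)}|u-Tu(z)|^p\,d\mu\right)^{1/p}
\le o_t(z)+|u_t(z)-Tu(z)|\lesssim G_t(z).
\end{equation}
This gives \eqref{eq:lebesgue} along the radii $t_k$, and then along all radii by
doubling. Moreover,
\[
|Tu(z)|\lesssim\left(\fint_{B(z,t)}|u|^p\,d\mu\right)^{1/p}+G_t(z),
\]
so \eqref{eq:TLp} follows from \eqref{eq:down} and \eqref{eq:G}.

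\subsection{The energy estimate}

Let $z,w$ be points as above with $d(z,w)<t$. Since
$B(z,t)\subset B(w,2t)\subset B(z,3t)$, \eqref{eq:key} yields
\[
|Tu(z)-Tu(w)|\le\fint_{B(z,t)}\big(|u-Tu(z)|+|u-Tu(w)|\big)\,d\mu
\lesssim G_{2t}(z)+G_{2t}(w).
\]
By Lemma~\ref{lem:besov}(i) and \eqref{eq:G}, for $t\le R$ we obtain
\begin{equation}\label{eq:Tmod}
\omega_\nu(Tu,t)\lesssim\sum_{j\ge0}(2^{-j}t)^{-\theta/p}\,\omega_\mu(u,2^{2-j}t).
\end{equation}
This remains true for $t>R$. Indeed, choose $k$ with $R/2<2^{-k}t\le R$. Both $t$
and $2^{-k}t$ exceed $\diam(\bd)$, so
$\omega_\nu(Tu,t)=\omega_\nu(Tu,2^{-k}t)$, and the series for $2^{-k}t$ is a tail
of the series for $t$.

Multiply \eqref{eq:Tmod} by $t^{-\sigma}$ and take norms in $L^q(dt/t)$. By
\eqref{eq:scale},
\[
\|Tu\|_{HB^\sigma_{p,q}}\lesssim\sum_{j\ge0}2^{j\theta/p}\,2^{-j\alpha}
\|u\|_{HB^\alpha_{p,q}}\lesssim\|u\|_{HB^\alpha_{p,q}},
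\]
because $\alpha>\theta/p$. This is \eqref{eq:Tenergy}, and $Tu$ is locally
integrable by Lemma~\ref{lem:besov}(iii). \qed

\section{Proof of Extension Theorem~\ref{thm:ext}}\label{sec:ext}

Fix $f\in HB^\sigma_{p,q}(\bd,\nu)$. For $x\in\Omega$ and $z\in\bd$, define
\[
\psi_x(z):=\min\big\{\delta(x),\,(3\delta(x)-d(x,z))_+\big\},\qquad
\wE f(x):=\frac{\int f\psi_x\,d\nu}{\int\psi_x\,d\nu}.
\]
The weight $\psi_x$ lies between $0$ and $\delta(x)$, equals $\delta(x)$ on
$B(x,2\delta(x))$, and vanishes outside $B_x$. From this, \eqref{eq:doubling} and
the triangle inequality,
\begin{equation}\label{eq:psi}
\int\psi_x\,d\nu\simeq\delta(x)\,\nu(B_x),\qquad|\psi_x-\psi_y|\le4d(x,y).
\end{equation}
Thus $\wE f$ is continuous on $\Omega$ and linear in $f$, and for every constant
$c$,
\begin{equation}\label{eq:dom}
|\wE f(x)-c|\lesssim M(|f-c|)(x).
\end{equation}
If $\delta(x)\ge R$, then $\bd\subset B(x,2\delta(x))$, and so
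$\wE f(x)=f_{\bd}$.

\subsection{The energy estimate}

We claim that for all $t>0$,
\begin{equation}\label{eq:Emod}
\omega_\mu(\wE f,t)\lesssim\sum_{j\ge0}2^{-j}(2^jt)^{\theta/p}\,
\omega_\nu(f,14\cdot2^jt).
\end{equation}
Granting this, multiply by $t^{-\alpha}$ and take norms in $L^q(dt/t)$. By
\eqref{eq:scale},
\[
\|\wE f\|_{HB^\alpha_{p,q}}\lesssim\sum_{j\ge0}2^{-j}\,2^{j\theta/p}\,2^{j\sigma}
\|f\|_{HB^\sigma_{p,q}}\lesssim\|f\|_{HB^\sigma_{p,q}},
\]
because $\theta/p+\sigma=\alpha<1$. This is \eqref{eq:Eenergy}.

To prove the claim, suppose first that $t\le R$. Put
\[
r_j:=2^jt,\qquad g_j:=\Delta_{14r_j}f,\qquad
V:=\sum_{j\ge0,\ r_j\le2R}2^{-j}\chi_{\{\delta<2r_j\}}Mg_j.
\]
By \eqref{eq:up}, $\|V\|_{L^p(\mu)}$ is bounded by a constant times the right side
of \eqref{eq:Emod}. In view of Lemma~\ref{lem:besov}(i), it is enough to show that
\begin{equation}\label{eq:pointwise}
|\wE f(x)-\wE f(y)|\lesssim V(x)+V(y)\qquad\text{for } x,y\in\Omega
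\text{ with } d(x,y)<t.
\end{equation}

We may assume that $\delta(x)\le\delta(y)$. We may also assume that $\delta(x)<R$,
since otherwise the left side vanishes. Let $j\ge0$ be the least integer with
$\delta(x)<r_j$. Then $r_j\le2R$ and $\delta(y)<2r_j$, and the ball $B:=B(x,7r_j)$
contains both $B_x$ and $B_y$. For $z\in B\cap\bd$ we have
$B\subset B(z,14r_j)\subset3B$, so by \eqref{eq:doubling},
\begin{equation}\label{eq:gj}
\fint_B|f-f(z)|\,d\nu\lesssim g_j(z).
\end{equation}
If $j=0$, then \eqref{eq:dom} with $c=f_B$ and \eqref{eq:gj} give
\[
|\wE f(x)-\wE f(y)|\le|\wE f(x)-f_B|+|\wE f(y)-f_B|\lesssim Mg_0(x)+Mg_0(y).
\]
If $j\ge1$, then $\delta(x)\ge r_j/2$, so $\int\psi_x\,d\nu\gtrsim r_j\nu(B)$ by
\eqref{eq:psi} and \eqref{eq:doubling}. Since $\int(f-\wE f(y))\psi_y\,d\nu=0$, we
obtain from \eqref{eq:psi}, \eqref{eq:dom} and \eqref{eq:gj} that
\begin{align*}
|\wE f(x)-\wE f(y)|
&=\frac{\big|\int(f-\wE f(y))(\psi_x-\psi_y)\,d\nu\big|}{\int\psi_x\,d\nu}
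\lesssim\frac t{r_j}\fint_B|f(w)-\wE f(y)|\,d\nu(w)\\
&\lesssim2^{-j}\fint_{B_y}\fint_B|f(w)-f(z)|\,d\nu(w)\,d\nu(z)
\lesssim2^{-j}Mg_j(y).
\end{align*}
In both cases \eqref{eq:pointwise} holds.

Now suppose that $t>R$, and let $c=f_{\bd}$. Then $\wE f-c$ vanishes outside
$\{\delta<R\}$, and $|f-c|\le\Delta_{14t}f$. By Lemma~\ref{lem:besov}(i),
\eqref{eq:dom} and \eqref{eq:up},
\[
\omega_\mu(\wE f,t)\lesssim\|\wE f-c\|_{L^p(\mu)}
\lesssim R^{\theta/p}\|f-c\|_{L^p(\nu)}\le t^{\theta/p}\omega_\nu(f,14t).
\]
This is the first term in \eqref{eq:Emod}, so the claim is proved.

\subsection{The inhomogeneous estimates}

By \eqref{eq:dom} and \eqref{eq:up},
\begin{equation}\label{eq:ELp}
\|\wE f\|_{L^p(\{\delta<r\},\mu)}\lesssim r^{\theta/p}\|f\|_{L^p(\nu)}
\qquad\text{for } r\le\lambda R,
\end{equation}
with a constant independent of $\alpha$ and $q$. Taking $r=2\diam(\Omega)$ and
$\lambda=\max\{1,r/R\}$ proves (a).

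For (b), let $\Phi:=\min\{1,(2-\delta)_+\}$ and $U:=|\wE f|\chi_{\{\delta<2\}}$.
Then $|Ef|\le U$, and $\|U\|_{L^p(\mu)}\le C_2\|f\|_{L^p(\nu)}$ by \eqref{eq:ELp}
with $r=2$. If $\Phi(y)\le\Phi(x)$, then
\begin{align*}
|Ef(x)-Ef(y)|&\le\Phi(y)|\wE f(x)-\wE f(y)|+(\Phi(x)-\Phi(y))|\wE f(x)|\\
&\le|\wE f(x)-\wE f(y)|+\min\{1,d(x,y)\}\,U(x).
\end{align*}
By symmetry and \eqref{eq:same}, it follows that
\[
\omega_\mu(Ef,t)\lesssim\omega_\mu(\wE f,t)+\min\{1,t\}\|U\|_{L^p(\mu)}.
\]
Since $t^{-\alpha}\min\{1,t\}$ belongs to $L^q(dt/t)$, part (b) follows from
\eqref{eq:Eenergy}. \qed

\section{Traces of extensions and the proof of Theorem~\ref{thm:inverse}}
\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $z\in\bd$ and $0<r\le R$, and put $g:=|f-f(z)|\chi_{B(z,4r)}$. If
$x\in B(z,r)\cap\Omega$, then $\delta(x)<r$ and $B_x\subset B(z,4r)$. Hence
$|\wE f(x)-f(z)|\lesssim Mg(x)$ by \eqref{eq:dom}. By \eqref{eq:up} and
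\eqref{eq:codim},
\[
\fint_{B(z,r)}|\wE f-f(z)|^p\,d\mu
\lesssim\frac{r^\theta}{\mu(B(z,r))}\int_{B(z,4r)}|f-f(z)|^p\,d\nu
\lesssim(\Delta_{4r}f(z))^p.
\]
Lemma~\ref{lem:besov}(ii) gives
$\sum_{k\ge0}\|\Delta_{2^{-k}}f\|_{L^p(\nu)}<\infty$. So for $\nu$-a.e.\ $z$ we
have $\Delta_{2^{-k}}f(z)\to0$, and then $\Delta_{4r}f(z)\to0$ as $r\to0^+$ by
doubling. At these points $T\wE f(z)=f(z)$. The same holds for $E$, because
$Ef=\wE f$ on $\{\delta\le1\}$. The remaining assertions follow from
Theorems~\ref{thm:trace} and \ref{thm:ext}.
\end{proof}

\begin{remark}
This proof uses only \eqref{eq:dom}, so the Whitney operator of \cite{CK} is also
a right inverse of $T$. Indeed, its value at $x$ is a convex combination of
averages of $f$ over balls $B(\xi,\rho)$ with $\xi\in\bd$, $d(x,\xi)<10\rho$ and
$6\rho<\delta(x)<10\rho$. Such balls satisfy
$B(\xi,\rho)\subset B_x\subset B(\xi,40\rho)$, which gives \eqref{eq:dom}.
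\end{remark}

\begin{remark}\label{rem:constants}
The dependence on $R$ in the inhomogeneous estimates cannot be removed. For
$0<\eps<1/4$ and $a=\pm1/2$, let
\[
\Omega=(0,1]\setminus\{\eps\},\qquad d\mu=(x+\eps)^a\,dx,\qquad
\nu(\{0\})=\nu(\{\eps\})=\eps^a.
\]
Then \eqref{eq:codim} holds with $\theta=1$ and $R=2\diam(\bd)=2\eps$. The
constants $C_\mu$ and $C_\theta$ are bounded independently of $\eps$, while
$\diam(\Omega)=1$ and $\mu(\Omega)\simeq1$.

For $a=-1/2$, the function $u\equiv1$ shows that the norm of $T$ on
$B^\alpha_{p,q}(\Omega,\mu)$ is unbounded as $\eps\to0$.

For $a=1/2$, suppose that for some fixed $K$ and arbitrarily small $\eps$ there is
$u$ with $Tu\equiv1$ and
$\|u\|_{B^\alpha_{p,q}}\le K\|1\|_{B^\sigma_{p,q}(\bd,\nu)}=K(2\eps^{1/2})^{1/p}$.
Since $\mu(B(0,r))\ge\eps^{1/2}r$ for $r\le1$, \eqref{eq:osc} and
Lemma~\ref{lem:besov}(ii) give $o_r(0)\lesssim Kr^\sigma$ for such $r$. By
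\eqref{eq:key}, $u_t(0)\ge1/2$ for some $t\in(0,1]$ independent of $\eps$. Then
$\|u\|_{L^p(\mu)}^p\gtrsim t^{3/2}$, a contradiction for small $\eps$. Thus the
norms of any right inverses of $T$ on the inhomogeneous spaces are also unbounded
as $\eps\to0$.
\end{remark}

\end{document}
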